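\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\exc}{\operatorname{exc}}

\title{Optimal Local Search for Regions with Sparse Piercing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two regions in the plane \emph{pierce} if removing one disconnects the other.
Banik, Raman and Ray showed that if every region is pierced by at most $r$
others, then local search with exchange radius
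$O(((r+1)/\epsilon)^4\log^3(2+(r+1)/\epsilon))$ is a PTAS for Set Cover and
Discrete Independent Set. We prove that the correct radius is
$\Theta((r+1)/\epsilon^2)$, with matching bounds in both parameters. The upper
bound needs only that every subfamily of $k$ regions has at most $rk$ piercing
pairs.

We also determine which hereditary classes of piercing graphs admit a PTAS. If
the class excludes some $K_{s,s}$ as a subgraph, radius $O_s(\epsilon^{-2})$
suffices. Otherwise both problems are APX-hard. The upper bounds come from a
structural theorem: any $n$ regions with $m$ piercing pairs have a support with
a balanced separator of size $O(\sqrt{n+m})$. Finally, we give a PTAS for
Hitting Set under bounded piercing degree, with radius
$O((r+1)\epsilon^{-2}\log(2/\epsilon))$.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points and $\Gamma$ a family of $n$ regions in the
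plane. In \emph{Set Cover} we seek the fewest regions that cover $P$. In
\emph{Discrete Independent Set} we seek the most regions no two of which share
a point of $P$. In \emph{Hitting Set} we seek the fewest points of $P$ that
meet every region. For non-piercing regions, local search with exchanges of
size $O(\epsilon^{-2})$ gives a PTAS for all three
problems~\cite{MR,CH,BGRR,RR}. When piercing is unrestricted, the first two are
APX-hard already for axis-parallel strips~\cite{CG}.

Banik, Raman and Ray~\cite{BRR} began the study of the range in between. They
proved that for Set Cover and Discrete Independent Set, exchanges of size
$O(((r+1)/\epsilon)^4\log^3(2+(r+1)/\epsilon))$ suffice when the piercing graph
has maximum degree $r$. The radius is the exponent of the running time, and at
$r=0$ this bound is much worse than the non-piercing one. They also asked how
far their hypothesis can be relaxed, and whether Hitting Set has a similar
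guarantee. We find the optimal radius and answer both questions.

\begin{theorem*}[Informal]
For Set Cover and Discrete Independent Set with piercing degree $r$, exchange
radius $\Theta((r+1)/\epsilon^2)$ is necessary and sufficient for relative
error $\epsilon$. Radius $O_s(\epsilon^{-2})$ suffices whenever the piercing
graph contains no $K_{s,s}$.
\end{theorem*}

\smallskip\noindent\emph{Beyond bounded degree.}
Excluding a biclique is much weaker than bounding the degree, or even the
average degree. Take $n$ huge disks approximating half-planes, and put a tiny
spiral around each of $n$ points. The piercing graph is then a point--line
incidence graph. It has no $K_{2,2}$, but may have $\Omega(n^{4/3})$ edges.

\smallskip\noindent\emph{Axis-parallel rectangles.}
Two rectangles pierce when they cross like a plus sign. So both problems have a
PTAS for rectangles as long as, for some fixed $s$, there are no $s$ rectangles
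that all cross $s$ others.

\smallskip\noindent\emph{Technical contribution.}
The analysis in~\cite{BRR} removes large traces with a net, removes vertices of
high degree, and applies an odd-crossing bisection theorem. Each step has a
cost, and the resulting separators have size about $n^{3/4}$. We use two other
tools.

The first is geometric. At each point of the plane we rank the regions by the
distance to their boundaries. Along a path in the medial axis of a region
$\alpha$, a region that does not pierce $\alpha$ can outrank it only on an
initial and a final part. This yields a support, drawn in the plane, in which
every crossing of independent edges is explained by a piercing pair.

The second is a separator lemma for such drawings. Its bound depends on the
number of explaining pairs, and not on the number of edges or crossings.

\subsection{Related Work}

Local-search PTASs based on planar separators go back to Mustafa and
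Ray~\cite{MR} and Chan and Har-Peled~\cite{CH}. Raman and Ray~\cite{RR}
constructed planar supports for non-piercing regions. Jartoux and
Mustafa~\cite{JM} proved that radius $\Omega(\epsilon^{-2})$ is needed already
without piercing. Our lower bound follows their idea of adding a sparse set of
vertices to a grid. Raman, Sarkar and Yadav~\cite{RSY} give local-search PTASs
for restricted instances of hitting axis-parallel segments.

Our ranking generalizes the additively weighted Voronoi diagram of disks.
Browne and Chang~\cite{BC} use Voronoi cells to build supports for balls in
graphs. Dalal and Raman~\cite{DR}, working with non-piercing rectangles, attach
each hidden rectangle to two that cover it. Lemma~\ref{lem:two} plays the same
role here. The recursion in Section~\ref{sec:rec} is that of~\cite{BRR}, which
adapts Frederickson's division~\cite{Fre}.

Our separator lemma follows the levels-and-cycle scheme of Lipton and
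Tarjan~\cite{LT}, in a vertex-weighted metric as in Lee~\cite{Lee}. A special
case is the $O(\sqrt m)$ separator theorem for string graphs. That theorem was
conjectured by Fox and Pach~\cite{FP} and is the subject of~\cite{Lee} and of
recent work by Davies, Rz\k{a}\.zewski, Spalding-Jamieson and
Walczak~\cite{DRSW}. We claim no novelty for that case. We need a version in
which the graph being separated differs from the graph whose edges are counted,
and we prove it in full.

\section{Preliminaries}

A \emph{region} is a closed Jordan domain. We assume general position: two
boundaries meet in finitely many points and cross at each of them, and no point
of $P$ lies on a boundary. After a homeomorphism of the plane, we may assume
that all regions are simple polygons. The algorithms use only incidences, so
this affects only the analysis.

\begin{definition}[Piercing]
A region $\beta$ \emph{pierces} $\alpha$ if $\alpha\setminus\beta$ is
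disconnected. This relation is symmetric~\cite[Lemma~1]{BRR} and defines the
\emph{piercing graph} $\Pi(\Gamma)$, whose maximum degree is the \emph{piercing
degree}. Let $m(U)$ be the number of piercing pairs in $U\subseteq\Gamma$. The
family $\Gamma$ is \emph{$r$-sparse} if $m(U)\le r|U|$ for all
$U\subseteq\Gamma$.
\end{definition}

A family of piercing degree at most $r$ is $r$-sparse. The \emph{trace} of
$p\in P$ is the set of regions containing $p$. A \emph{support} is a graph on
$\Gamma$ in which every nonempty trace induces a connected subgraph.

Hyperedges are nonempty and may be repeated. For a hypergraph $\cH$ on $V$, the
restriction $\cH|_U$ has the nonempty sets $e\cap U$ as hyperedges. We obtain
$\cH-X$ by deleting $X$ and \emph{every hyperedge that meets $X$}. The set $X$
is a \emph{separator} if all components of $\cH-X$ have at most $|V|/2$
vertices. For graphs this is the usual notion. When $V$ is coloured red and
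blue, a set is \emph{mixed} if it contains both colours.

We use the following known results. Logarithms are binary.
\begin{enumerate}[(F1)]
\item A $k$-vertex graph with no $K_{s,s}$ subgraph has $O_s(k^{2-1/s})$
edges~\cite{KST}.
\item Fix $c,\eta>0$. If each induced subgraph of $G$, on $k$ vertices, has a
separator of size at most $ck^{1-\eta}$, then $G$ is $d$-degenerate for some
$d=d(c,\eta)$~\cite{LRT}.
\item In every drawing of $K_{3,3}$ in the plane, two independent edges
meet~\cite{Tut}.
\item Given $k$ points and a non-piercing family, some $O(k/j)$ of the points
meet every region that contains at least $j$ of them~\cite{PR,RR}. The constant
is absolute.
\end{enumerate}

\section{Main Results}

The $t$-local search algorithm is recalled in Section~\ref{sec:alg}. It runs in
time $|P|n^{O(t)}$ for Set Cover and Discrete Independent Set, and in time
$n|P|^{O(t)}$ for Hitting Set. We say that it has \emph{error at most
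$\epsilon$} if every $t$-locally optimal solution is a
$(1+\epsilon)$-approximation (for Set Cover and Hitting Set) or a
$(1-\epsilon)$-approximation (for Discrete Independent Set). Throughout,
$\epsilon\in(0,1]$, and $C$ is a sufficiently large absolute constant.

\begin{theorem}[Sparse piercing]\label{thm:main}
If $\Gamma$ is $r$-sparse and $t\ge C(r+1)/\epsilon^2$, then $t$-local search
has error at most $\epsilon$ for Set Cover and Discrete Independent Set.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
Let $r\ge0$ be an integer, $\epsilon\le1/8$ and $t\le(r+1)/(900\epsilon^2)$.
There are arbitrarily large instances of piercing degree at most $r$ on which
$t$-local search has error greater than $\epsilon$, for both problems.
\end{theorem}

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\mathcal G$ be a class of graphs closed under induced subgraphs. Consider
Set Cover and Discrete Independent Set on the instances with
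$\Pi(\Gamma)\in\mathcal G$.
\begin{enumerate}[(i)]
\item If, for some $s$, no member of $\mathcal G$ has a $K_{s,s}$ subgraph,
then $t$-local search has error at most $\epsilon$ for $t\ge C_s/\epsilon^2$,
where $C_s$ depends only on $s$.
\item Otherwise both problems are APX-hard.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hitting Set]\label{thm:hit}
If $\Gamma$ has piercing degree at most $r$ and
$t\ge C(r+1)\epsilon^{-2}\log(2/\epsilon)$, then $t$-local search has error at
most $\epsilon$ for Hitting Set.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:dich}(i) follow from a structural result.

\begin{theorem}[Support]\label{thm:support}
Every family $\Gamma$ has a support $G$ with a separator of size
$O(\sqrt{n+m(\Gamma)})$. Moreover, every induced subgraph $G[U]$ has a
separator of size
\begin{enumerate}[(i)]
\item $O(\sqrt{(r+1)|U|})$ if $\Gamma$ is $r$-sparse;
\item $O_s(\sqrt{|U|})$ if $\Pi(\Gamma)$ has no $K_{s,s}$ subgraph.
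\end{enumerate}
\end{theorem}

\section{Supports and Separators}

\subsection{A separator from guard sets}

\begin{lemma}[Guard separator]\label{lem:guard}
Let $\cH$ be a hypergraph on $V$ and $Q$ a simple plane graph. Suppose that
every $v\in V$ has an anchor $z_v\in V(Q)$ and a weight $w(v)\ge1$. Suppose
also that every hyperedge $e$ has a connected subgraph $C_e\subseteq Q$ and a
guard set $Y_e\subseteq V$ such that
\begin{enumerate}[(i)]
\item $z_v\in C_e$ for all $v\in e$;
\item $Y_e$ meets every hyperedge $f$ with $C_f\cap C_e\ne\varnothing$;
\item $w(v)\ge|Y_e|$ for some $v\in e$.
\end{enumerate}
Then $\cH$ has a separator of size at most $14\sqrt{w(V)}$.
\end{lemma}

\begin{proof}
Put $D=\sqrt{w(V)}$ and suppose there is no such separator. Then $|V|\ge2$, and
whenever $|X|\le14D$ the hypergraph $\cH-X$ has a unique component $\cK(X)$
with more than $|V|/2$ vertices. Let $C(X)$ be the union of the $C_e$ over the
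hyperedges of $\cK(X)$. It is nonempty, and it is connected by~(i). If
$X\subseteq X'$, then $C(X')\subseteq C(X)$.

\emph{Two levels.} Let $X_0=\{v:w(v)>D\}$, so $|X_0|\le D$. From now on we
consider only hyperedges of $\cK(X_0)$. They satisfy $|Y_e|\le D$. Fix one of
them, $e_0$. A \emph{chain} is a sequence of hyperedges, starting at $e_0$, in
which the subgraphs of consecutive members meet. Its length is the sum of
$|Y_g|$ over its members $g$. Let $\ell(e)$ be the least length of a chain
ending at $e$, and put $I_e=[\ell(e)-|Y_e|,\ell(e)]$.

If $C_e$ meets $C_f$, then $\ell(e)-|Y_e|\le\ell(f)$ and
$\ell(f)-|Y_f|\le\ell(e)$, so $I_e$ meets $I_f$. In particular, the intervals
of the hyperedges containing a vertex $v$ meet pairwise, and so have a common
point $\phi(v)$. Define
\[
Z_\theta=\{v\in\cK(X_0):|\phi(v)-\theta|\le w(v)\}.
\]
By~(iii), $Z_\theta$ meets every $e$ with $\theta\in I_e$. Also
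$\int|Z_\theta|\,d\theta\le2D^2$. Let $\theta_0$ be a median of the values
$\phi(v)$. By averaging, there are $\theta_1\in[\theta_0-D,\theta_0]$ and
$\theta_2\in[\theta_0,\theta_0+D]$ with $|Z_{\theta_1}|,|Z_{\theta_2}|\le2D$.
Put $X_1=X_0\cup Z_{\theta_1}\cup Z_{\theta_2}$, so $|X_1|\le5D$.

The intervals of the hyperedges of $\cK(X_1)$ have a connected union. This
union avoids $\theta_1$ and $\theta_2$, and contains $\phi(v)$ for more than
$|V|/2$ vertices $v$. It therefore lies in $(\theta_1,\theta_2)$.

\emph{Guarded walks.} Fix a vertex $x_0$ of $C_{e_0}$. For each vertex $x$ of
$C(X_1)$, choose a hyperedge $e$ of $\cK(X_1)$ with $x\in C_e$, and a shortest
chain ending at $e$. Let $W_x$ be a walk from $x_0$ to $x$ in the union of the
subgraphs of this chain. Let $Y_x$ be the union of the sets $Y_g$ over the
members $g$ with $\ell(g)>\theta_1$. The intervals of a shortest chain tile
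$[0,\ell(e)]$, so $|Y_x|\le\theta_2-\theta_1+D\le3D$.

Suppose that $f$ is a hyperedge of $\cK(X_1)$ and $C_f$ meets $W_x$. Then $C_f$
meets $C_g$ for a member $g$ of the chain. So $I_g$ meets
$I_f\subseteq(\theta_1,\theta_2)$, whence $\ell(g)>\theta_1$ and $f$ meets
$Y_x$. We conclude that
\begin{equation}\label{eq:avoid}
C(X_1\cup Y_x)\cap W_x=\varnothing .
\end{equation}

\emph{Parity.} By~\eqref{eq:avoid}, $C(X_1)$ has at least three vertices, since
otherwise $C(X_1\cup Y_x\cup Y_y)$ would be empty for some $x,y$. Extend
$C(X_1)$ to a plane triangulation on the same vertex set. The new edges may
cross the rest of $Q$.

For an edge $xy$ of the triangulation, consider the closed curve formed by
$W_x$, $xy$ and $W_y$. The connected set $C(X_1\cup Y_x\cup Y_y)$ misses both
walks. It also misses the edge $xy$, because it is a subgraph of the
triangulation that avoids $x$ and $y$. Let $\omega(xy)$ be the winding number,
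modulo~$2$, of the closed curve around this set.

Let $xyz$ be a face. The set $X_1\cup Y_x\cup Y_y\cup Y_z$ has size at most
$14D$, so we may pick a vertex $u$ of $C(X_1\cup Y_x\cup Y_y\cup Y_z)$. All
three of $\omega(xy)$, $\omega(yz)$ and $\omega(zx)$ can be evaluated at $u$.
The walks cancel modulo~$2$, so the sum of these numbers is the winding number
of the triangle $xyz$ around $u$. As $u$ is a vertex of the triangulation other
than $x,y,z$, this is $0$ for a bounded face and $1$ for the outer face. The
sum over all faces is therefore $1$. But it counts every edge twice, a
contradiction.
\end{proof}

\begin{definition}[Layout]
Let $G$ and $H$ be graphs on the same vertex set. A \emph{layout} of $G$ with
\emph{conflict graph} $H$ consists of a simple plane graph $Q$, anchors
$z_v\in V(Q)$, and for each edge $e$ of $G$ a connected subgraph
$C_e\subseteq Q$ containing the anchors of its endpoints. Put
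$C_{\{v\}}=\{z_v\}$. We require that whenever $e$ and $f$ are edges or
singletons and $C_e$ meets $C_f$, either $e$ and $f$ share a vertex or an edge
of $H$ joins them.
\end{definition}

\begin{corollary}\label{cor:layout}
If $G$ has a layout with conflict graph $H$, then every $G[U]$ has a separator
of size $O(\sqrt{|U|+|E(H[U])|})$.
\end{corollary}

\begin{proof}
The layout restricts to one of $G[U]$ with conflict graph $H[U]$. Let $N[v]$ be
the closed neighbourhood of $v$ in $H[U]$. Apply Lemma~\ref{lem:guard} with
$Y_{uv}=N[u]\cup N[v]$ and $w(v)=2|N[v]|$.
\end{proof}

\subsection{Depth and canonical paths}

The \emph{depth} of a region $\alpha$ at a point $y$ is the distance from $y$
to the complement of $\alpha$. We say that $\beta$ is \emph{above} $\alpha$ at
$y$ if it has larger depth there, breaking ties by a fixed order of $\Gamma$.
This gives a total order at every point. If $y\in\inte\alpha$, then every
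region above $\alpha$ at $y$ has $y$ in its interior.

Fix $\alpha$. For $y\in\inte\alpha$, let $\Delta_y$ be the largest closed disk
centred at $y$ and contained in $\alpha$. The \emph{medial axis} $M$ is the set
of those $y$ for which $\Delta_y$ touches $\partial\alpha$ at least twice. We
use its standard properties for a simple polygon~\cite{DTL,CCM}.
\begin{itemize}
\item $M$ is a tree of finitely many segments and parabolic arcs, with its
leaves (the convex corners of $\alpha$) removed.
\item Every $y\in\inte\alpha\setminus M$ lies on a unique \emph{spoke}, a
segment that runs from the boundary point nearest to $y$, through $y$, to a
point $\bar y\in M$. The disks $\Delta_u$ increase under inclusion along the
spoke. For $y\in M$ put $\bar y=y$.
\item For $z\in M$, the radii of $\Delta_z$ to its points of contact with
$\partial\alpha$ cut $\alpha$ into \emph{sectors}. Different components of
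$M\setminus\{z\}$ lie in different sectors.
\end{itemize}

For $x,y\in\inte\alpha$, the \emph{canonical path} $\pi_\alpha(x,y)$ is the
segment $xy$ if $x$ and $y$ lie on one spoke. Otherwise it goes straight from
$x$ to $\bar x$, along $M$ to $\bar y$, and straight to $y$. Depths and
canonical paths are semialgebraic. Hence the order of the regions changes
finitely often along a canonical path, and a finite union of canonical paths is
a plane graph.

\begin{lemma}[Convexity]\label{lem:convex}
Suppose that $\beta$ does not pierce $\alpha$. If $\beta$ is above $\alpha$ at
a point $z$ of $\pi_\alpha(x,y)$, then it is above $\alpha$ at $x$ or at $y$.
\end{lemma}

\begin{proof}
Let $\beta^\dagger$ be $\beta$ if $\beta$ wins ties against $\alpha$, and
$\inte\beta$ otherwise. Then $\beta$ is above $\alpha$ at $u\in\inte\alpha$
exactly when $\Delta_u\subseteq\beta^\dagger$. The set
$\alpha\setminus\beta^\dagger$ is connected or empty, because by general
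position it is $\alpha\setminus\beta$ or the closure of that set.

If $z\notin M$ or $z\in\{\bar x,\bar y\}$, then $\Delta_z$ contains $\Delta_x$
or $\Delta_y$, and we are done. Otherwise $\bar x$ and $\bar y$ lie in
different sectors at $z$.

We claim that for $u\in M\setminus\{z\}$, the set $\Delta_u\setminus\Delta_z$
lies in the sector of $u$. Let $v\in\Delta_u$, and suppose that the segment
$uv$ meets a contact radius $zq$ at a point $a$. Since $q\in\partial\alpha$, we
have $|uv|\le|uq|$, and so $|av|\le|uq|-|ua|\le|aq|$. Then
$|zv|\le|za|+|aq|=|zq|$, that is, $v\in\Delta_z$. This proves the claim.

Now $\Delta_z\subseteq\beta^\dagger$, so $\alpha\setminus\beta^\dagger$ avoids
the contact radii and lies in a single sector. By the claim it misses
$\Delta_{\bar x}$ or $\Delta_{\bar y}$. Hence $\beta^\dagger$ contains
$\Delta_x$ or $\Delta_y$.
\end{proof}

If $\alpha$ contains a point of $P$, let $T_\alpha$ be the union of the paths
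$\pi_\alpha(p,q)$ over $p,q\in P\cap\alpha$. It is a tree, possibly a single
point. For $y\in T_\alpha$, let $\tau_\alpha(y)$ be the highest region at $y$
among those that do not pierce $\alpha$, including $\alpha$ itself.

\begin{lemma}[Two covering regions]\label{lem:two}
There is a path $J_\alpha\subseteq T_\alpha$, possibly a single point, with
ends $x_\alpha$ and $x'_\alpha$, such that $\tau_\alpha$ changes value at most
once along $J_\alpha$, and the regions $\beta_\alpha=\tau_\alpha(x_\alpha)$ and
$\beta'_\alpha=\tau_\alpha(x'_\alpha)$ together cover $P\cap\alpha$.
\end{lemma}

\begin{proof}
Divide $T_\alpha$ into finitely many \emph{cells}, vertices and open edges, on
each of which $\tau_\alpha$ is constant. For a cell $\sigma$ with value
$\beta$, put $P_\sigma=(P\cap\alpha)\setminus\beta$. If some $P_\sigma$ is
empty, let $J_\alpha$ be a point of $\sigma$.

Otherwise, for every cell $\sigma$, its value $\beta$ is above $\alpha$ on
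$\sigma$ and below $\alpha$ on $P_\sigma$. By Lemma~\ref{lem:convex},
$P_\sigma$ lies in one component of $T_\alpha\setminus\sigma$. Let $\sigma$
point to the incident cell in that component. The incidence graph of the cells
is a finite tree, so some vertex $\sigma$ and incident edge $\sigma'$ point to
each other. Then $P_\sigma\cap P_{\sigma'}=\varnothing$. Let $J_\alpha$ run
from $\sigma$ to a point of $\sigma'$.
\end{proof}

\subsection{A support with few conflicts}

\begin{lemma}\label{lem:support}
Every family $\Gamma$ has a support $G$, a layout of $G$ with a conflict graph
$H$, and a map $\alpha\mapsto\hat\alpha$ from $\Gamma$ to itself, such that
every $U\subseteq\Gamma$ satisfies
\[
|E(H[U])|\le5\,m(U\cup\hat U),\qquad\text{where }\hat U=\{\hat\alpha:\alpha\in U\}.
\]
\end{lemma}

\begin{proof}
Regions containing no point of $P$ can be added at the end as isolated vertices
with their own anchors, so assume there are none.

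\emph{Conflicts.} Call a region \emph{active} if it equals $\beta_\alpha$ or
$\beta'_\alpha$ for some $\alpha$, and \emph{passive} otherwise. For each
active $\beta$, fix such an $\alpha$, put $\hat\beta=\alpha$, and let the
anchor $z_\beta$ be the corresponding point $x_\alpha$ or $x'_\alpha$. Every
region above $\beta$ at $z_\beta$ pierces $\hat\beta$, while $\beta$ does not.
For passive $\alpha$, put $\hat\alpha=\alpha$.

Let $\Lambda(\alpha)$ be the set of regions that pierce $\alpha$ or
$\hat\alpha$, and let $H$ join each $\alpha$ to all members of
$\Lambda(\alpha)$. A region is the image of at most two active regions. So a
piercing pair accounts for at most $1+2+2$ edges of $H$, which gives the stated
bound.

\emph{Owners.} We draw each edge $e$ of $G$ so that every point $y$ on it has
an \emph{owner}. This is an active endpoint $o$ of $e$ such that every active
region above $o$ at $y$ belongs to $\Lambda(u)$ for some endpoint $u$ of $e$.
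We use the following observation.
\begin{quote}
$(*)$ Let $\gamma$ be active and $x\in\inte\gamma$. If all active regions above
$\gamma$ at $x$ lie in $\Lambda(\alpha)$, then at every point of
$\pi_\gamma(x,z_\gamma)$ all active regions above $\gamma$ lie in
$\Lambda(\alpha)\cup\Lambda(\gamma)$.
\end{quote}
Indeed, a region outside $\Lambda(\gamma)$ does not pierce $\gamma$ and is not
above $\gamma$ at $z_\gamma$. By Lemma~\ref{lem:convex}, if it is above
$\gamma$ anywhere on the path, then it is above $\gamma$ at $x$.

\emph{Edges between active regions.} Let $\alpha$ be active, let
$p\in P\cap\alpha$, and suppose that $\alpha$ is not the highest active region
at $p$. Walk along $\pi_\alpha(z_\alpha,p)$ and watch the highest active region
outside $\Lambda(\alpha)$. At the start this is $\alpha$.
\begin{itemize}
\item If it never changes, put $x=p$ and let $\gamma$ be the highest active
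region at $p$.
\item Otherwise let $\gamma$ be the first new value, and let $x$ be a point
where $\gamma$ is attained before any further change. The region $\gamma$ does
not pierce $\alpha$, and is above $\alpha$ at $x$ but not at $z_\alpha$. By
Lemma~\ref{lem:convex}, it is above $\alpha$ at $p$.
\end{itemize}
In both cases $\gamma$ contains $p$ and is above $\alpha$ there. Add the edge
$\alpha\gamma$, unless it is already present, and draw it along
$\pi_\alpha(z_\alpha,x)$ followed by $\pi_\gamma(x,z_\gamma)$. On the first
part the watched region, which is $\alpha$ or $\gamma$, is an owner. On the
second part $\gamma$ is an owner by~$(*)$.

\emph{Edges at passive regions.} Join a passive $\alpha$ to
$\beta=\beta_\alpha$ and to $\beta'=\beta'_\alpha$. Consider the curve formed
by $\pi_\beta(z_\beta,x_\alpha)$, $J_\alpha$ and
$\pi_{\beta'}(x'_\alpha,z_{\beta'})$. By the definition of $\tau_\alpha$ and
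by~$(*)$, $\beta$ is an owner for the edge $\alpha\beta$ on an initial part of
this curve, and $\beta'$ is an owner for $\alpha\beta'$ on the rest.

Let $Q$ be the union of all the curves and anchors so far. Subdivide it so that
it is a simple plane graph and the ends of all the paths used are vertices. Now
add a new vertex $z_\alpha$ for each passive $\alpha$, as follows. If
$\beta=\beta'$, attach $z_\alpha$ to the curve as a leaf, and let
$C_{\alpha\beta}$ be the curve together with this leaf. Otherwise the curve is
a walk in $Q$ with one step before which all vertices are owned by $\beta$, and
after which all are owned by $\beta'$. Place $z_\alpha$ beside this step and
join it to both ends. The two parts of the walk, each extended to $z_\alpha$,
are $C_{\alpha\beta}$ and $C_{\alpha\beta'}$. The graph $Q$ remains plane.

\emph{This is a layout.} Let $e$ and $f$ be edges or singletons, and let $y$ be
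a common vertex of $C_e$ and $C_f$. If $y=z_\alpha$ with $\alpha$ passive, then
$\alpha\in e\cap f$. Otherwise $y$ has owners $o\in e$ and $o'\in f$, where an
active singleton is the owner of its anchor. Either $o=o'$, or one of them, say
$o'$, is above the other at $y$. In the latter case $o'\in\Lambda(u)$ for some
$u\in e$, so an edge of $H$ joins $e$ to $f$.

\emph{This is a support.} In the trace of $p$, every active region except the
highest has a neighbour that is active, in the trace, and higher at $p$. By
Lemma~\ref{lem:two}, every passive region in the trace has an active neighbour
in the trace. So the trace is connected.
\end{proof}

\subsection{Subquadratic conflict graphs}

Combined with (F1), the results so far give sublinear separators for
biclique-free piercing graphs. The next lemma improves the exponent to $1/2$.
Its last step is an argument of Fox and Pach~\cite{FP}.

\begin{lemma}\label{lem:boot}
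Fix $c>0$ and $\eta\in(0,1]$. Suppose that $G$ has a layout whose conflict
graph satisfies $|E(H[U])|\le c|U|^{2-\eta}$ for all $U$. Then every $G[U]$ has
a separator of size $O_{c,\eta}(\sqrt{|U|})$.
\end{lemma}

\begin{proof}
The hypothesis passes to induced subgraphs, so it suffices to treat $G$ itself.
All constants below depend only on $c$ and $\eta$. By
Corollary~\ref{cor:layout} and (F2), the vertices can be ordered so that each
has at most $d=O(1)$ earlier neighbours. Let $S_v$ be the union of $\{z_v\}$
and the subgraphs $C_{vu}$ over the later neighbours $u$ of $v$. The sets $S_v$
are connected, and their intersection graph $\Sigma$ contains $G$.

Suppose that $\Sigma$ contains $K_{k,k}$, with sides $A$ and $B$. For $a\in A$
and $b\in B$ there is a path $W_{ab}$ from $z_a$ to $z_b$ inside some
$C_e\cup C_f$. Here $e$ is $\{a\}$ or an edge from $a$ to a later vertex, and
likewise for $f$ and $b$. Put $L_{ab}=e\cup f$. If two of the paths meet, their
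sets $L_{ab}$ intersect or are joined by an edge of $H$.

A copy of $K_{3,3}$ has $18$ pairs of independent edges. By (F3) and averaging,
for $k\ge3$ the paths of two random independent edges of $K_{k,k}$ meet with
probability at least $1/18$. So some perfect matching of $K_{k,k}$ has at least
$\binom k2/18$ pairs of paths that meet. The $k$ sets $L_{ab}$ of this matching
cover at most $4k$ vertices. A vertex $u$ lies in at most $d+1$ of them,
because $u\in L_{ab}$ forces $a$ or $b$ to be $u$ or an earlier neighbour of
$u$. Thus
\[
\frac1{18}\binom k2\le(d+1)^2\bigl(4k+c(4k)^{2-\eta}\bigr),
\]
and so $k=O(1)$.

Taking $S_u\cup S_v$ for the edge $uv$ gives a layout of $\Sigma$ with conflict
graph $\Sigma$. Since $\Sigma$ excludes a fixed biclique, (F1),
Corollary~\ref{cor:layout} and (F2) show that it has $O(|V(G)|)$ edges.
Applying Corollary~\ref{cor:layout} once more gives a separator of $\Sigma$,
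and hence of $G$, of size $O(\sqrt{|V(G)|})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Take $G$ and $H$ from Lemma~\ref{lem:support}, and note that
$|U\cup\hat U|\le2|U|$. We have $|E(H)|\le5m(\Gamma)$, and
$|E(H[U])|\le10r|U|$ if $\Gamma$ is $r$-sparse. So Corollary~\ref{cor:layout}
gives the first assertion and~(i). For~(ii), (F1) gives
$|E(H[U])|=O_s(|U|^{2-1/s})$, and Lemma~\ref{lem:boot} applies.
\end{proof}

\subsection{Recursive division}\label{sec:rec}

\begin{lemma}[Division]\label{lem:division}
Let $\cH$ be a hypergraph on a two-coloured set $V$, let $t\ge1$, and let
$0<\delta\le1/20$. Suppose that $\cH|_U$ has a separator of size at most
$\delta t^{1/4}|U|^{3/4}$ whenever $|U|>t$. Then $V$ is a union of bags $V_i$
of size at most $t$ such that $\sum_i|V_i|\le(1+20\delta)|V|$, and every mixed
hyperedge has a mixed intersection with some bag.
\end{lemma}

\begin{proof}
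Start with the bag $V$. If $|V|\le t$ we are done. Split a bag $U$ of size
$k>t$ as follows. Take a separator $X_U$ as in the hypothesis, so that
$|X_U|\le k/12$. Group the components of $\cH|_U-X_U$ into two sets of size at
most $2k/3$, and add $X_U$ to each to form the children of $U$. Their sizes
satisfy $k_1+k_2\ge k$ and $k/4\le k_1,k_2\le3k/4$.

Suppose that $e\cap U$ is mixed. If it misses $X_U$, it lies in one child.
Otherwise it contains a mixed pair with a member in $X_U$, and this pair lies
in one child. Hence a mixed hyperedge stays mixed in some leaf.

The leaves are the bags $V_i$. Their excess $E=\sum_i|V_i|-|V|$ equals
$\sum_U|X_U|$, where $U$ ranges over the bags that were split. By concavity,
$k_1^{3/4}+k_2^{3/4}\ge1.15\,k^{3/4}$. Telescoping, and using $|V_i|>t/4$, we
get
\[
0.15\sum_U|U|^{3/4}\le\sum_i|V_i|^{3/4}\le(4/t)^{1/4}(|V|+E).
\]
So $E\le10\delta(|V|+E)$, and therefore $E\le20\delta|V|$.
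\end{proof}

\section{PTAS for Discrete Independent Set and Set Cover}\label{sec:alg}

\paragraph{$t$-Local Search.}
Begin with any feasible solution. While it can be improved by deleting at most
$t$ elements and inserting at most $t$ elements, do so. A solution with no such
improvement is \emph{$t$-locally optimal}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dich}(i)]
Take an optimal solution and a $t$-locally optimal one, and let $S_0$ be their
intersection. Colour the rest $R$ of the optimal solution red, and the rest $B$
of the locally optimal solution blue. Apply Theorem~\ref{thm:support} to
$V=R\cup B$ and the points not covered by $S_0$. We obtain a support $G$ in
which every $G[U]$ has a separator of size at most $\sqrt{\kappa|U|}$. Here
$\kappa=O(r+1)$ or $\kappa=O_s(1)$, according to the theorem being proved.

Let $t\ge3600\kappa/\epsilon^2$. For $|U|>t$ we have
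$\sqrt{\kappa|U|}\le(\epsilon/60)t^{1/4}|U|^{3/4}$, so
Lemma~\ref{lem:division} applies to $G$ with $\delta=\epsilon/60$. Every mixed
trace contains a mixed edge of $G$, and so has a mixed intersection with some
bag $V_i$. For $A\in\{R,B\}$ put $\exc(A)=\sum_i|A\cap V_i|-|A|$. At most
$\exc(A)$ members of $A$ lie in more than one bag, and
\[
\exc(R)+\exc(B)\le\tfrac\epsilon3(|R|+|B|).
\]

\emph{Set Cover.} Every point not covered by $S_0$ has a mixed trace. Let $B_i$
be the set of blue regions whose only bag is $V_i$. Suppose that all blue
regions containing such a point lie in $B_i$. Its trace can then be mixed only
in the bag $V_i$, so a member of $R\cap V_i$ covers the point. Thus replacing
$B_i$ by $R\cap V_i$ is a feasible exchange, and local optimality gives
$|B_i|\le|R\cap V_i|$. Summing over $i$,
\[
|B|-\exc(B)\le|R|+\exc(R).
\]
Hence $|B|\le\frac{1+\epsilon/3}{1-\epsilon/3}|R|\le(1+\epsilon)|R|$.

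\emph{Discrete Independent Set.} No region of $V$ shares a point of $P$ with a
region of $S_0$. Let $R_i$ be the set of red regions whose only bag is $V_i$.
If a member of $R_i$ shares a point with a blue region, these two regions form
the whole trace of that point. They therefore lie in a common bag, which must
be $V_i$. Thus replacing $B\cap V_i$ by $R_i$ is feasible, and
$|R_i|\le|B\cap V_i|$. Summing gives $|R|-\exc(R)\le|B|+\exc(B)$, and so
$|B|\ge(1-\epsilon)|R|$.

In both cases the ratio remains valid when $S_0$ is added back.
\end{proof}

\section{PTAS for Hitting Set}

\begin{lemma}\label{lem:primal}
Let $\Gamma$ have piercing degree at most $r$, put $\rho=r+1$, and let
$U\subseteq P$ have $k$ points. The hypergraph of nonempty sets $\alpha\cap U$,
$\alpha\in\Gamma$, has a separator of size $O(\sqrt{\rho k\log(2+k/\rho)})$.
\end{lemma}

\begin{proof}
Discard the regions that miss $U$, and form the trees $T_\alpha$ with $U$ in
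place of $P$. We apply Lemma~\ref{lem:guard} with $Q=\bigcup_\alpha T_\alpha$,
suitably subdivided. Each point is its own anchor, and $C_\alpha=T_\alpha$. Let
$Y_\alpha$ consist of $\alpha\cap U$ and one point of $U$ from each region that
pierces $\alpha$.

Suppose that $\alpha$ and $\beta$ do not pierce and their trees meet. At a
common point one of them, say $\beta$, is above the other. By
Lemma~\ref{lem:convex}, $\beta$ is above $\alpha$ at a point of $\alpha\cap U$,
and so contains that point. Thus the two regions share a point of $U$, and
condition~(ii) holds.

The family splits into $\rho$ non-piercing subfamilies. By (F4), for each
$j\in\{\rho,2\rho,4\rho,\dots\}$ with $j\le k$, there is a set $N_j\subseteq U$
of size $O(\rho k/j)$ that meets every region with at least $j$ points of $U$.
Put
\[
w(p)=2\rho+\sum_{j:\,p\in N_j}3j .
\]
If $|\alpha\cap U|<\rho$, then $|Y_\alpha|\le2\rho$. If
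$j\le|\alpha\cap U|<2j$, then $|Y_\alpha|\le3j$ and $\alpha$ meets $N_j$. So
condition~(iii) holds, and $w(U)=O(\rho k\log(2+k/\rho))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Define $S_0$, $R$ and $B$ as in Section~\ref{sec:alg}; they are now sets of
points. Every region that misses $S_0$ gives a mixed hyperedge on $R\cup B$.
For $k>t$ we have $\log(2+k/\rho)\le2\sqrt{k/t}\,\log(2+t/\rho)$. So by
Lemma~\ref{lem:primal}, the separator hypothesis of Lemma~\ref{lem:division}
holds with
\[
\delta=O\Bigl(\sqrt{(\rho/t)\log(2+t/\rho)}\Bigr).
\]
For $t\ge C\rho\epsilon^{-2}\log(2/\epsilon)$ this is at most $\epsilon/60$.
The Set Cover exchange argument now applies, with the roles of points and
regions swapped.
\end{proof}

\section{Lower Bounds}

\subsection{The exchange radius}

Fix integers $\ell\ge2$ and $L$, and define a bipartite graph $F$. Its red
vertices are the points of $\{1,\dots,L\}^2$. It has one blue vertex for every
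$2\times2$ block of red vertices, and one for every domino $\{(x,y),(x+1,y)\}$
of red vertices with $x+y\equiv0\pmod\ell$. A blue vertex is adjacent to the
members of its block or domino. Placing it at their centre shows that $F$ is
planar. The maximum degree is at most $6$. There are at least
$(L-1)^2+L\lfloor(L-1)/\ell\rfloor$ blue vertices, which exceeds
$(1+\frac1{2\ell})L^2$ for large $L$.

\begin{lemma}\label{lem:grid}
If $A$ is a set of at most $\ell^2$ red vertices, then at most $|A|$ blue
vertices have all their neighbours in $A$.
\end{lemma}

\begin{proof}
Let $A_1=\{(x,y)\in A:(x+1,y)\in A\}$. Let $h$ be the number of maximal
horizontal runs of $A$, and $v$ the number of maximal vertical runs of $A_1$.
Then $|A_1|=|A|-h$, and $A$ contains exactly $|A|-h-v$ blocks.

The set $A_1$ has at most $h$ maximal horizontal runs. It meets at most $h$
rows and at most $v$ columns, so $|A_1|\le hv$. A horizontal or vertical run of
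length $a$ has at most $a/\ell+1$ points with $x+y\equiv0\pmod\ell$. The number
of blue dominoes inside $A$ is therefore at most
\[
|A_1|/\ell+\min(h,v)\le\sqrt{|A_1|}+\min(h,v)\le h+v .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\ell=\lfloor1/(4\epsilon)\rfloor\ge1/(8\epsilon)$ and
$q=\max(1,\lfloor r/7\rfloor)\ge(r+1)/14$. Then $t\le q\ell^2$. Obtain $F'$
from $F$ by replacing each vertex by $q$ copies and each edge by $K_{q,q}$. For
large $L$, the colour classes $R$ and $B$ of $F'$ satisfy
$|B|\ge(1+2\epsilon)|R|$.

Let $S\subseteq B$ with $|S|\le t$. Its neighbourhood $N(S)$ consists of all
copies of some red set $A$ of $F$. If $|N(S)|<|S|$, then $|A|<\ell^2$, and
Lemma~\ref{lem:grid} gives $|S|\le q|A|=|N(S)|$, a contradiction. So
$|N(S)|\ge|S|$. It follows that $B$ is a $t$-locally optimal vertex cover of
$F'$, and that $R$ is a $t$-locally optimal independent set. But $R$ is also a
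vertex cover and $B$ is also independent. Since $1/(1+2\epsilon)<1-\epsilon$,
both errors exceed $\epsilon$.

It remains to represent the vertices of $F'$ by regions, with one point for
each edge that lies in exactly the two corresponding regions. Thicken each
vertex $v$ of the plane graph $F$, together with its half-edges, to a region
$\Omega_v$. Do this so that adjacent regions overlap in a single lens and other
pairs are disjoint. These regions are non-piercing. Place the $q^2$ points of
each edge of $F$ in its lens. If $q=1$ we are done. Otherwise represent each
copy of $v$ by a thin neighbourhood, inside $\Omega_v$, of an arc that passes
through its own points and no others. Each region then meets fewer than
$7q\le r$ others.
\end{proof}

\subsection{Large bicliques}

\begin{proof}[Proof of Theorem~\ref{thm:dich}(ii)]
By Ramsey's theorem and closure under induced subgraphs, $\mathcal G$ contains
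all complete bipartite graphs or all complete graphs. Vertex Cover and
Independent Set are APX-hard on cubic graphs~\cite{AK}. Subdividing every edge
twice increases both optima by exactly the original number of edges. That
number is within a constant factor of either optimum, so both problems remain
APX-hard. We represent the subdivided graph by regions, along the lines of Chan
and Grant~\cite{CG}.

Represent the original vertices by disjoint tall rectangles. For each original
edge $uv$, take two overlapping translates of a wide rectangle, each crossing
all the tall ones. Keep the rectangles of different edges disjoint. Put one
point in the first translate and the rectangle of $u$, one in both translates,
and one in the second translate and the rectangle of $v$, each in no other
rectangle. Covers and discrete independent sets are now exactly the vertex
covers and independent sets of the subdivided graph. The piercing graph is
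complete bipartite.

To make the piercing graph complete instead, replace each rectangle by a thin
neighbourhood of an arc through the same points of $P$ and no others, choosing
the arcs so that every two cross.
\end{proof}

\section{Conclusion}

For Set Cover and Discrete Independent Set, the exchange radius under piercing
degree $r$ is $\Theta((r+1)/\epsilon^2)$. Unless $\mathrm P=\mathrm{NP}$, a
hereditary class of piercing graphs admits a PTAS exactly when it excludes a
biclique, and in that case radius $O(\epsilon^{-2})$ suffices.

Three gaps remain. For Hitting Set we have treated only bounded piercing
degree, and for fixed $r$ our radius exceeds the $\Omega(\epsilon^{-2})$ lower
bound of~\cite{JM} by a factor $\log(2/\epsilon)$. We have not determined the
best dependence of $C_s$ on $s$. Finally, Theorem~\ref{thm:lower} concerns
local search only, and does not rule out faster approximation schemes of
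another kind.

\begin{thebibliography}{99}\small
\bibitem{AK} P. Alimonti and V. Kann. Some APX-completeness results for cubic
graphs. \emph{Theoret. Comput. Sci.} 237, 2000.
\bibitem{BRR} A. Banik, R. Raman and S. Ray. Geometric optimization
parameterized by piercing complexity. arXiv:2609.30829, 2026.
\bibitem{BGRR} A. Basu Roy, S. Govindarajan, R. Raman and S. Ray. Packing and
covering with non-piercing regions. \emph{Discrete Comput. Geom.} 60, 2018.
\bibitem{BC} R. Browne and H.-C. Chang. Single-criteria metric $r$-dominating
set problem via minor-preserving support. arXiv:2604.00219, 2026.
\bibitem{CG} T. M. Chan and E. Grant. Exact algorithms and APX-hardness results
for geometric packing and covering problems. \emph{Comput. Geom.} 47, 2014.
\bibitem{CH} T. M. Chan and S. Har-Peled. Approximation algorithms for maximum
independent set of pseudo-disks. \emph{Discrete Comput. Geom.} 48, 2012.
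\bibitem{CCM} H. I. Choi, S. W. Choi and H. P. Moon. Mathematical theory of
medial axis transform. \emph{Pacific J. Math.} 181, 1997.
\bibitem{DR} S. Dalal and R. Raman. Near-linear-time plane intersection
supports for non-piercing axis-parallel rectangles. arXiv:2612.01728, 2026.
\bibitem{DRSW} J. Davies, P. Rz\k{a}\.zewski, J. Spalding-Jamieson and
B. Walczak. Revisiting separators in string graphs, region intersection graphs,
and induced-minor-free graphs. arXiv:2610.23792, 2026.
\bibitem{FP} J. Fox and J. Pach. A separator theorem for string graphs and its
applications. \emph{Combin. Probab. Comput.} 19, 2010.
\bibitem{Fre} G. N. Frederickson. Fast algorithms for shortest paths in planar
graphs, with applications. \emph{SIAM J. Comput.} 16, 1987.
\bibitem{JM} B. Jartoux and N. H. Mustafa. A tight analysis of geometric local
search. \emph{Discrete Comput. Geom.} 67, 2022.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of
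K. Zarankiewicz. \emph{Colloq. Math.} 3, 1954.
\bibitem{DTL} D. T. Lee. Medial axis transformation of a planar shape.
\emph{IEEE Trans. Pattern Anal. Mach. Intell.} 4, 1982.
\bibitem{Lee} J. R. Lee. Separators in region intersection graphs.
\emph{Proc. ITCS}, 2017. arXiv:1608.01612.
\bibitem{LRT} R. J. Lipton, D. J. Rose and R. E. Tarjan. Generalized nested
dissection. \emph{SIAM J. Numer. Anal.} 16, 1979.
\bibitem{LT} R. J. Lipton and R. E. Tarjan. A separator theorem for planar
graphs. \emph{SIAM J. Appl. Math.} 36, 1979.
\bibitem{MR} N. H. Mustafa and S. Ray. Improved results on geometric hitting
set problems. \emph{Discrete Comput. Geom.} 44, 2010.
\bibitem{PR} E. Pyrga and S. Ray. New existence proofs for $\epsilon$-nets.
\emph{Proc. SoCG}, 2008.
\bibitem{RR} R. Raman and S. Ray. Constructing planar support for non-piercing
regions. \emph{Discrete Comput. Geom.} 64, 2020.
\bibitem{RSY} R. Raman, S. Sarkar and J. Yadav. Hitting axis-parallel segments
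with weighted points. arXiv:2605.14499, 2026.
\bibitem{Tut} W. T. Tutte. Toward a theory of crossing numbers.
\emph{J. Combin. Theory} 8, 1970.
\end{thebibliography}
\end{document}
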